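\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\nclose}[1]{\langle\!\langle#1\rangle\!\rangle}
\newcommand{\per}{\mathsf{per}}

\title[Coherence via the Bass--Serre tree]{Coherence of small cancellation quotients of topological amalgams, via the Bass--Serre tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A\ast_CB$ be a topological group that is an amalgam of coherent open subgroups over a compact subgroup. Arora and Mart\'inez-Pedroza proved that its quotient by a power $r^m$ is coherent whenever $r^m$ satisfies a small cancellation condition that is strong enough in terms of $r$. We give a short proof that takes place in the Bass--Serre tree. Among the lifts to $A\ast_CB$ of a compactly generated subgroup of the quotient, we choose one that minimizes a version of the McCammond--Wise perimeter. Dehn's algorithm then yields a presentation of the subgroup. No $2$-complex, Cayley--Abels graph or relative hyperbolicity is needed. We also give a short proof of the same authors' extension of Osin's theorems on relative presentations.
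\end{abstract}

\maketitle

\section{Introduction}

This article concerns finiteness properties of subgroups of locally compact groups.

Topological groups are always Hausdorff. Such a group is \emph{compactly presented} if it has a presentation whose generators form a compact subset and whose relators have bounded length. It is \emph{coherent} if all its compactly generated closed subgroups are compactly presented. For an element of an amalgam, the condition $C'(\lambda)$ refers to its symmetrized closure and has the meaning given in \cite[Ch.~V.11]{LS}. Our purpose is to give a short proof of the following result.

\begin{thmx}[Arora and Mart\'inez-Pedroza \cite{AMP}]\label{thm:main}
Let $F=A\ast_CB$ be a topological group in which $A$ and $B$ are open and $C=A\cap B$ is compact, and let $r\in F$. There is an integer $M\geq2$ with the following property. Suppose that $m\geq1$ and that $r^m$ satisfies $C'(\lambda)$, where $3\lambda M\leq1$. If $A$ and $B$ are coherent, then so is $G=F/\nclose{r^m}$.
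\end{thmx}

The hypotheses in \cite{AMP} are $m>1$ and $12\lambda M<1$, which imply those above. The theorem has two predecessors for discrete groups. McCammond and Wise \cite{MW} introduced the perimeter method and applied it to one-relator groups with a high-powered relator. Mart\'inez-Pedroza and Wise \cite{MPW} made the method equivariant and applied it to free products of coherent groups. Stronger results are now known for one-relator groups \cite{JL} and for locally indicable factors \cite{HS}, but they do not cover the groups considered here.

The proof in \cite{AMP} constructs a thin small cancellation complex for $G$, passes to the quotient of $G$ that acts faithfully on it, and applies the local quasiconvexity theorem of \cite{MPW}. Presentations of subgroups are then obtained from a theory of fine Cayley--Abels graphs and relative hyperbolicity, which is developed in that article. We deduce Theorem~\ref{thm:main} from the two results below, and prove both in full. The outside inputs are basic Bass--Serre theory \cite{Serre}, the classical Greendlinger lemma for amalgams (Theorem~\ref{thm:Greendlinger}), and elementary facts on compact presentations (Proposition~\ref{prop:standard}).

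\subsection{Lifting subgroups to the amalgam}

Let $F$, $r$, $m$, $\lambda$ and $G$ be as in Theorem~\ref{thm:main}, with $M$ given by Definition~\ref{def:M}, but do not assume that $A$ and $B$ are coherent. Write $N=\nclose{r^m}$, let $\phi\colon F\to G$ be the quotient map, and let $T$ be the Bass--Serre tree of $F$. Stabilizers are denoted by subscripts.

By Greendlinger's lemma, $N$ meets $A$ and $B$ trivially. Hence $N$ is discrete and closed, $G$ is locally compact, and $\phi$ restricts to a topological isomorphism from each vertex stabilizer $F_v$ onto an open subgroup of $G$.

\begin{thmx}[Lifting]\label{thm:lift}
Let $H\leq G$ be compactly generated. There are a subgroup $K\leq F$ with $\phi(K)=H$ and a $K$-invariant subtree $Y\subseteq T$ with $K\backslash Y$ finite, such that:
\begin{enumerate}
\item $K\cap N$ is the normal closure in $K$ of finitely many conjugates of $r^m$;
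\item $\phi(K_x)=H\cap\phi(F_x)$ for every vertex or edge $x$ of $Y$.
\end{enumerate}
\end{thmx}

The pair $(K,Y)$ is found by minimizing a count of missing sides. This idea is due to McCammond and Wise \cite{MW}, and the closest earlier argument is the perimeter reduction of \cite[Section~3]{MPW}. There a fixed group acts on a growing subcomplex of a $2$-complex. Here the space is a tree, the group $K$ grows together with $Y$, and the perimeter is a number of orbits. As a result, there are no multiplicities or reflections of $2$-cells to account for. Moreover, the minimal pair gives a presentation directly, so quasiconvexity never enters.

\subsection{Relative presentations}

The second ingredient compares the finiteness properties of $H$ with those of the subgroups $\phi(K_v)$.

\begin{thmx}\label{thm:relative}
Let $K$ be the fundamental group of a finite graph of groups, let $H$ be a locally compact group, and let $\phi\colon K\to H$ be an epimorphism of abstract groups whose kernel is the normal closure of a finite set. Suppose that $\phi$ maps each vertex group $K_v$ injectively onto an open subgroup $H_v$, and maps each edge group onto a compact subgroup.
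\begin{enumerate}
\item If all the $H_v$ are compactly presented, then so is $H$.
\item If $H$ is compactly generated, then so are all the $H_v$.
\end{enumerate}
\end{thmx}

In the terminology of \cite{AMP}, a group that is compactly presented relative to a collection $\mathcal H$ comes with such a map $\phi$, where the $H_v$ are conjugates of the members of $\mathcal H$ together with some compact groups. Compact groups are compactly presented by their multiplication tables. Thus Theorem~\ref{thm:relative} recovers \cite[Theorem~8.1]{AMP}, whose second part is proved there by studying links and cut points in a Cayley--Abels complex. The discrete case is due to Osin \cite[Theorems~1.1 and~2.40]{Osin}. Our proof of the second part uses a single amalgam, of the kind that appears in Osin's splitting theorem for relatively finitely presented groups \cite[Chapter~2]{Osin}.

\subsection{Proof of Theorem~\ref{thm:main}, and classes of subgroups}

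\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $H\leq G$ be closed and compactly generated, and take $(K,Y)$ from Theorem~\ref{thm:lift}. The action on $Y$ expresses $K$ as the fundamental group of a finite graph of groups. Each vertex group maps injectively onto a group $H\cap\phi(F_v)$, which is open in $H$. Each edge group maps onto a group $H\cap\phi(F_e)$, which is compact. So Theorem~\ref{thm:relative} applies to $\phi\colon K\to H$.

By its second part, the groups $H\cap\phi(F_v)$ are compactly generated. Each is a closed subgroup of a copy of $A$ or $B$, and is therefore compactly presented. By the first part, $H$ is compactly presented.
\end{proof}

The same argument gives the refinement \cite[Theorem~10.3]{AMP}. Identify $A$, $B$ and $C$ with their images in $G$. Given a collection $\mathcal J$ of subgroups of $G$, a subgroup $V\leq G$ is \emph{$\mathcal J$-coherent} if all compactly generated members of $\mathcal J$ contained in $V$ are compactly presented. Let $Z=\bigcap_{g\in G}gCg^{-1}$ and let $\pi\colon G\to G/Z$ be the quotient map.

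\begin{thmx}\label{thm:J}
Let $G$ be as in Theorem~\ref{thm:lift}. Let $\mathcal J$ be a conjugation-invariant collection of closed subgroups of $G$ such that $A,B\in\mathcal J$ and $\{\pi(Q)\mid Q\in\mathcal J\}$ is closed under finite intersections. Then $G$ is $\mathcal J$-coherent provided that $A$ and $B$ are.
\end{thmx}

\begin{proof}
Let $H\in\mathcal J$ be compactly generated. By the preceding proof, it suffices to show that a compactly generated group $P=H\cap V$, with $V$ conjugate to $A$ or $B$, is compactly presented. Since $Z\leq V$, we have $\pi(P)=\pi(H)\cap\pi(V)=\pi(Q)$ for some $Q\in\mathcal J$, and $Q\leq V$. Since $Z$ is compact, $\pi$ is a closed map, so $P/(P\cap Z)$ and $Q/(Q\cap Z)$ are isomorphic topological groups. By Proposition~\ref{prop:standard}(2), $Q$ is compactly generated. As $V$ is $\mathcal J$-coherent, $Q$ is compactly presented, and by the same proposition so is $P$.
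\end{proof}

\subsection*{Organization}
Section~\ref{sec:tree} translates the small cancellation hypothesis into two properties of axes in $T$. Section~\ref{sec:lift} derives Theorem~\ref{thm:lift} from these properties. Section~\ref{sec:relative}, which is independent of the other two, proves Theorem~\ref{thm:relative}.

\section{Small cancellation in the Bass--Serre tree}\label{sec:tree}

In this section we define $M$ and prove Proposition~\ref{prop:axes}. Reading small cancellation conditions in terms of axes is standard; see for instance \cite{Gui}. We write $L_g$ for the axis of a hyperbolic element $g\in F$.

\begin{definition}[The constant $M$]\label{def:M}
Suppose that $r$ is hyperbolic, with translation length $k$, and that the pointwise stabilizer $U$ of $L_r$ is open. Choose $k$ consecutive edges $e_1,\dots,e_k$ of $L_r$ and set
\[ M=\sum_{i=1}^k[F_{e_i}:U]. \]
This is finite because edge stabilizers are compact, and $M\geq k\geq2$. For any other $r$, set $M=2$.
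\end{definition}

\begin{proposition}\label{prop:axes}
Suppose that $r^m$ satisfies $C'(\lambda)$ with $3\lambda M\leq1$. Then $r^m$ is hyperbolic. Let $\ell$ be its translation length and $\Sigma$ its conjugacy class in $F$.
\begin{enumerate}
\item Each edge of $T$ lies on $L_s$ for at most $M$ elements $s\in\Sigma$.
\item For every vertex $v$ and every $n\in N\setminus\{1\}$, there is $s\in\Sigma$ such that $[v,nv]\cap L_s$ has more than $(1-1/M)\ell$ edges.
\end{enumerate}
\end{proposition}

\begin{remark}
The theorems of \cite{AMP} assert only that $M$ exists. The value chosen in their proof is defined using the stabilizer of two periods of the axis. We use the whole axis because $C'(\lambda)$ allows pieces longer than two periods when $\lambda m$ is large. If the two stabilizers coincide, our constant is at most theirs. Otherwise it may be larger.
\end{remark}

\subsection{Preliminaries}

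A word $g=g_1\cdots g_j$ is \emph{reduced} if its letters lie alternately in $A\setminus C$ and $B\setminus C$; its length is $|g|=j$. Let $\epsilon$ be the edge of $T$ corresponding to the coset $C$. Then
\[ \epsilon,\quad g_1\epsilon,\quad g_1g_2\epsilon,\quad\dots,\quad g\epsilon \]
are the $j+1$ consecutive edges of a geodesic, which we call the \emph{path of $g$}. If $j\geq2$, then $g$ is \emph{cyclically reduced} when $j$ is even. In that case $g$ is hyperbolic with translation length $j$, and its path lies on $L_g$. Every hyperbolic element has a conjugate of this form.

The symmetrized closure $R$ of $r^m$ consists of conjugates of $r^{\pm m}$. It contains all those that are cyclically reduced or lie in $A\cup B$. The following two requirements are part of the definition of $C'(\lambda)$.
\begin{itemize}
\item[(S1)] Every element of $R$ has length greater than $1/\lambda$.
\item[(S2)] If distinct $t,t'\in R$ have reduced words with a common initial subword $b$, then $|b|<\lambda|t|$.
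\end{itemize}

\begin{theorem}[{Greendlinger's lemma for amalgams, \cite[Ch.~V, Theorem~11.2]{LS}}]\label{thm:Greendlinger}
Let $R\subseteq A\ast_CB$ be a symmetrized set satisfying $C'(\lambda)$ with $\lambda\leq1/6$. Every nontrivial $n\in\nclose{R}$ has a reduced word $upw$ such that $p$ is an initial subword of a reduced word for some cyclically reduced $t\in R$, and $|p|>(1-3\lambda)|t|$. In particular, $\nclose{R}$ meets $A$ and $B$ trivially.
\end{theorem}

\subsection{Proof of Proposition~\ref{prop:axes}}

Since $M\geq2$, we have $\lambda\leq1/6$. By (S1), $r^m$ is not conjugate into $A$ or $B$, so $r$ is hyperbolic. After conjugating, we may assume that $r$ is cyclically reduced. Let $U$ be the pointwise stabilizer of $L_r$.

(1) We first show that $U$ is open and centralizes $r^m$. It is contained in the open subgroup $C\cap r^mCr^{-m}$. If $c$ lies in that subgroup, then
\[ cr^mc^{-1}=r^mc',\qquad\text{where } c'=(r^{-m}cr^m)c^{-1}\in C. \]
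So $r^m$ and $cr^mc^{-1}$ are cyclically reduced elements of $R$ with reduced words that share their first $\ell-1$ letters. As $\ell-1\geq\ell/2$, they are equal by (S2). Thus $c$ commutes with $r^m$. It therefore fixes all the edges $r^{mi}\epsilon$, $i\in\mathbb Z$, and hence all of $L_r$. This proves that $U=C\cap r^mCr^{-m}$ and that $U$ centralizes $r^m$. In particular, $M$ is given by the sum in Definition~\ref{def:M}.

Now fix an edge $e$, and let $s=gr^mg^{-1}$ be such that $e$ lies on $L_s=gL_r$. Multiplying $g$ on the right by a power of $r$, we may assume that $ge_i=e$ for some $i\in\{1,\dots,k\}$. For each $i$, the elements $g$ with $ge_i=e$ form one left coset of $F_{e_i}$, and $s$ depends only on $gU$. So there are at most $\sum_i[F_{e_i}:U]=M$ possibilities for $s$.

(2) By Theorem~\ref{thm:Greendlinger}, $nv\neq v$. The statement is invariant under $F$, so we may assume that $\epsilon$ is the first edge of $[v,nv]$. The path of $n$ then lies in the subtree $[v,nv]\cup n\epsilon$. Take $u$, $p$ and $t$ from Theorem~\ref{thm:Greendlinger}, and note that $|t|=\ell$. The $u$-translate of the path of $p$ has $|p|+1$ edges, and it lies both in the path of $n$ and on the axis of $utu^{-1}$. Hence this axis shares at least $|p|$ edges with $[v,nv]$, and
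\[ |p|>(1-3\lambda)\ell\geq(1-1/M)\ell. \]
One of the elements $ut^{\pm1}u^{-1}$ belongs to $\Sigma$, and we take it as $s$. \qed

\section{Lifts of minimal perimeter}\label{sec:lift}

In this section we prove Theorem~\ref{thm:lift}. We keep the notation of Proposition~\ref{prop:axes} and fix a compactly generated subgroup $H\leq G$.

\begin{definition}[Lifts and perimeter]
A \emph{lift} of $H$ is a pair $(K,Y)$, where $K\leq F$ satisfies $\phi(K)=H$ and $Y$ is a nonempty $K$-invariant subtree of $T$ with $K\backslash Y$ finite.

A \emph{side} of the lift is a pair $(e,s)$ with $s\in\Sigma$ and $e$ an edge of $Y\cap L_s$. It is \emph{missing} if $s\notin K$. The group $K$ acts on sides by $g(e,s)=(ge,gsg^{-1})$. By Proposition~\ref{prop:axes}(1), there are finitely many orbits. The \emph{perimeter} $\per(K,Y)$ is the number of $K$-orbits of missing sides.
\end{definition}

We use the following observation twice. If $D$ is a subtree and $K$ is generated by elements $g$ with $gD\cap D\neq\emptyset$, then $KD$ is a subtree, by induction on word length.

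\begin{lemma}
The subgroup $H$ has a lift.
\end{lemma}

\begin{proof}
Finitely many cosets of the open subgroup $H\cap\phi(C)$ of $H$ cover a compact generating set. So $H$ is generated by $H\cap\phi(C)$ and finitely many elements $\phi(g_1),\dots,\phi(g_j)$. Let $K$ be generated by $C\cap\phi^{-1}(H)$ and the $g_i$, and let $D$ be a finite subtree containing $\epsilon$ and all the $g_i\epsilon$. Then $(K,KD)$ is a lift.
\end{proof}

From now on, $(K,Y)$ is a lift of minimal perimeter. We show that it has the properties required in Theorem~\ref{thm:lift}.

\subsection{Consequences of minimality}

\begin{lemma}[Perimeter reduction]\label{lem:reduction}
If $s\in\Sigma$ and $Y\cap L_s$ has more than $(1-1/M)\ell$ edges, then $s\in K$.
\end{lemma}

\begin{proof}
Suppose that $s\notin K$. Choose a segment $I\subseteq L_s$ of $\ell$ edges with as many edges in $Y$ as possible, say $q$. Since $Y\cap L_s$ is connected, $q>(1-1/M)\ell$. Put
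\[ K'=\langle K,s\rangle,\qquad Y'=K'(Y\cup I). \]
The subtree $Y\cup I$ meets its translates by $s$ and by the elements of $K$, and $\phi(s)=1$. Hence $(K',Y')$ is a lift.

Let $j\geq1$ be the number of $K$-orbits represented by the missing sides $(f,s)$, where $f$ is an edge of $Y\cap I$. Every $K'$-orbit of missing sides of $(K',Y')$ contains a side $(e,t)$ with $e\subseteq Y\cup I$ and $t\notin K'$. If $e\subseteq Y$, then $(e,t)$ is a missing side of $(K,Y)$. It lies in none of those $j$ orbits, because $K'$ contains all $K$-conjugates of $s$. If $e\not\subseteq Y$, there are $\ell-q$ choices for $e$, and for each of them at most $M-1$ choices for $t\neq s$. Therefore
\begin{equation}\label{eq:count}
\per(K',Y')\leq\per(K,Y)-j+(M-1)(\ell-q).
\end{equation}

If $q=\ell$, this contradicts minimality. If $q<\ell$, then $Y\cap L_s$ is a finite segment. An element of $K$ taking $(f,s)$ to $(f',s)$ commutes with $s$, so it acts on $L_s$ by a translation. It also preserves the finite segment $Y\cap L_s$, so the translation is trivial and $f=f'$. Thus $j=q$. Since $q>(1-1/M)\ell$ is equivalent to $q>(M-1)(\ell-q)$, inequality \eqref{eq:count} again contradicts minimality.
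\end{proof}

\begin{lemma}[Dehn's algorithm]\label{lem:Dehn}
If $n\in N$ maps some vertex $v$ of $Y$ into $Y$, then $n\in\langle\Sigma\cap K\rangle$.
\end{lemma}

\begin{proof}
We use induction on the distance $d(v,nv)$, and may assume that $n\neq1$. Take $s$ from Proposition~\ref{prop:axes}(2). Since $[v,nv]\subseteq Y$, Lemma~\ref{lem:reduction} gives $s\in K$.

As $M\geq2$, the intersection $[v,nv]\cap L_s$ contains a segment $[a,b]$ with $\ell/2<d(a,b)\leq\ell$, where $a$ is the endpoint closer to $v$. Let $t\in\{s,s^{-1}\}$ translate $L_s$ in the direction from $b$ to $a$. Then $d(a,tb)=\ell-d(a,b)<d(a,b)$, and so
\[ d(v,tnv)\leq d(v,a)+d(a,tb)+d(b,nv)<d(v,nv). \]
Since $tn\in N$ and $tnv\in Y$, induction shows that $tn$, and hence $n$, lies in $\langle\Sigma\cap K\rangle$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lift}}

(1) By Lemma~\ref{lem:Dehn}, $K\cap N$ is generated by $\Sigma\cap K$. Each $s\in\Sigma\cap K$ preserves $Y$, so its axis lies in $Y$ and $s$ occurs in a side. There are finitely many $K$-orbits of sides, so $\Sigma\cap K$ is a finite union of $K$-conjugacy classes.

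(2) Clearly $\phi(K_x)\subseteq H\cap\phi(F_x)$. Conversely, let $g\in F_x$ satisfy $\phi(g)\in H$, and write $g=nh$ with $n\in N$ and $h\in K$. As $F$ acts without inversions, $g$ fixes a vertex $v$ of $Y$. Then $n$ maps $hv\in Y$ to $v\in Y$. By Lemma~\ref{lem:Dehn}, $n\in K$, and therefore $g\in K_x$. \qed

\section{Quotients of graphs of groups}\label{sec:relative}

In this section we prove Theorem~\ref{thm:relative}. We first recall two standard facts. The second is needed only for Theorem~\ref{thm:J}.

\begin{proposition}[{\cite[Section~8.A]{CH}, \cite[Section~3]{Cor}}]\label{prop:standard}
Let $H$ be a locally compact group.
\begin{enumerate}
\item If $H$ is compactly presented, then it has a presentation with relators of bounded length on each of its compact generating sets.
\item If $Z$ is a compact normal subgroup, then $H$ is compactly generated, or compactly presented, exactly when $H/Z$ has the same property.
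\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:relative}]
Identify each $K_v$ with $H_v$. The standard presentation of $K$, together with normal generators of $\ker\phi$, gives
\begin{equation}\label{eq:presentation}
H=\Bigl(\mathbb F(X)\ast\mathop{\ast}_{v}H_v\Bigr)\Big/\nclose{\mathcal R}.
\end{equation}
Here $\mathbb F(X)$ is free on a finite set $X$, with one letter $x_e$ for each edge $e$. The set $\mathcal R$ consists of finitely many words together with the words $x_e\alpha_e(c)x_e^{-1}\omega_e(c)^{-1}$ for $c\in K_e$, where $\alpha_e$ and $\omega_e$ are the two inclusions of the edge group $K_e$ into vertex groups. Thus the words in $\mathcal R$ have bounded length, and their letters from $H_v$ lie in a compact set $S_v\subseteq H_v$. We are free to enlarge these compact sets.

(1) Enlarge each $S_v$ so that it generates $H_v$. By Proposition~\ref{prop:standard}(1), $H_v=\langle S_v\mid R_v\rangle$ with relators of bounded length. Then $H$ has a presentation with generators $X\sqcup\bigsqcup_vS_v$ and relators $\mathcal R\cup\bigcup_vR_v$. Identifying generators that are equal in $H$ gives a compact presentation.

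(2) Fix a vertex $v$. Since $H_v$ is open and closed, a compact generating set of $H$ is contained in a finite union $\bigcup_ih_iS$, with $h_i\in H$ and $S\subseteq H_v$ compact. Add $S$ to $S_v$. Write each $h_i$ as a word in $X$ and the groups $H_w$, and add its letters from $H_w$ to $S_w$. Now $X\cup\bigcup_wS_w$ generates $H$.

Let $P=\langle S_v\rangle\leq H_v$. Define an abstract group $H'$ by the right-hand side of \eqref{eq:presentation}, with the single factor $H_v$ replaced by $P$. This makes sense because all letters from $H_v$ in $\mathcal R$ lie in $P$. The map $P\to H'$ is injective, since its composition with $H'\to H$ is injective. Comparing presentations gives
\[ H=H'\ast_PH_v. \]
In this amalgam $H'\cap H_v=P$. But $H'$ contains a generating set of $H$, so $H'=H$. Hence $H_v=P$, which is compactly generated.
\end{proof}

\end{document}
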